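\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{follow}{Corollary}[section]
\newtheorem{pr}{Proposition}[section]
\newcommand{\re}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cX}{{\cal X}}
\newcommand{\jx}{\langle x\rangle}

\begin{document}
\begin{center}
{\LARGE \bf Bound states of partially periodic Schr\"odinger operators:\\[1mm] the critical decay exponent is $1/2$}
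\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study $-\Delta+V$ in $\re^{1+d}$, where $V$ is periodic in $d$ directions and is $O(|x|^{-\rho})$ in the remaining one. If $\rho>1/2$, we prove that the quasi-momenta of the guided states of any given energy form a null set, so that the operator has no eigenvalue. This was known for $\rho>1$. The exponent $1/2$ is sharp. For every $\rho<1/2$, every $d\geq1$ and every lattice, we construct arbitrarily small smooth potentials whose guided states follow a prescribed dispersion relation on a set of positive measure. In particular, the operator may have an eigenvalue of infinite multiplicity, or singular continuous spectrum. Below the first diffraction threshold, eigenvalues are excluded however slowly $V$ tends to zero.
\end{abstract}

\section{Introduction}
A medium which is periodic along a plane and becomes homogeneous far from it is the usual model for a diffraction grating, a thin crystal, or a large building illuminated by radio waves. Besides scattered waves, it may support guided states, which are quasi-periodic along the plane and square integrable across it. One expects a packet of guided states to travel, so that the medium cannot store energy forever in a bounded region. In spectral terms, one expects the spectrum to be absolutely continuous, and first of all to be free of eigenvalues. The latter property holds exactly when, for each energy $E$, the set $\cC(E)$ of the quasi-momenta of the guided states has measure zero. Any limiting absorption principle for such a medium requires at least this much.

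For fully periodic Schr\"odinger operators, absolute continuity was proved by Thomas \cite{Th} by means of complex quasi-momenta. In the partially periodic case, whose study goes back to \cite{DS} and \cite{Ge}, the reduced operators act on a cylinder and have continuous spectrum, and this argument no longer applies as it stands. Filonov and Klopp obtained absolute continuity for Schr\"odinger \cite{FK1} and Maxwell \cite{FK2} operators under superexponential decay, which allows the resolvent to be continued analytically. Localized line defects in a periodic background are treated in \cite{HR}, transport by guided states in \cite{BDMY} and \cite{BDKMY}, and a survey can be found in \cite[\S 9.4]{Ku}. Potentials decaying like a power $|x|^{-\rho}$ were taken up by Bentosela, Bourrely, Dermenjian and Soccorsi \cite{BBDS}, whose article is the starting point of this one. For small non-positive biperiodic potentials in $\re^3$ with $\rho>3$, and at low energy, they showed that $\cC(E)$ is a closed analytic curve, apart from a subset of the circle $|k|^2=E$. Filonov \cite{Fi} later proved that there are no eigenvalues when $\rho>1$. To our knowledge, nothing was known for general potentials with $\rho\leq1$, and no decaying partially periodic potential was known to produce singular spectrum.

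In this paper we find the exponent at which bound states appear, when there is one non-periodic direction as in \cite{BBDS}. It is $1/2$. The same number governs the absolutely continuous spectrum of one-dimensional operators (\cite{CK}, \cite{Re}, \cite{KLS}), but the one-dimensional examples are of no use here: if $V$ does not depend on the periodic variables, then the spectrum is absolutely continuous whatever its decay. To obtain a bound state, one potential must produce the \emph{same} eigenvalue for a set of quasi-momenta of positive $d$-dimensional measure. Constructions of Wigner--von Neumann type, such as \cite{Si}, meet only countably many conditions of this kind. We regard instead the transversal variable as a time, the potential as a control, and the quasi-momentum as the label of a continuum of systems which must all be steered to zero.

\subsection{Settings and notations}
Let $d\geq1$, let $\cL\subset\re^d$ be a lattice, and let $\cL^\perp:=\{n,\ \langle n,\cL\rangle\subset2\pi\Z\}$ be the reciprocal lattice. We put $\cS:=\re^d/\cL$ and $\cB:=\re^d/\cL^\perp$. Throughout, $V(x,y)$ is a bounded real function on $\re\times\re^d$ which is $\cL$-periodic in $y$, with Fourier coefficients $\hat V_n(x)$, $n\in\cL^\perp$. With $\jx:=(1+x^2)^{1/2}$, the decay condition under study is
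\begin{equation}\label{decay}
v(x):=\|V(x,\cdot)\|_{{\rm L}^\infty}\leq C\jx^{-\rho}.
\end{equation}
By the Bloch-Floquet-Gelfand transform, $H:=-\Delta+V$ is unitarily equivalent to $\int_\cB^\oplus H(k)\dd k$, where
$$H(k):=-\partial_x^2+(-\ii\nabla_y+k)^2+V$$
acts in $\cH:={\rm L}^2(\re\times\cS)$ with domain ${\rm H}^2(\re\times\cS)$. A guided state is an eigenfunction of $H(k)$, and
$$\cC(E):=\{k\in\re^d,\ \ker(H(k)-E)\neq\{0\}\}.$$
This set is measurable, and $E$ is an eigenvalue of $H$ if and only if its Lebesgue measure $|\cC(E)|$ is positive \cite[Theorem XIII.85]{RS}. The multiplicity of $E$ is then infinite.

Given $(k,E)$, a channel $n\in\cL^\perp$ is called \emph{open} if $|k+n|^2<E$ and \emph{closed} if $|k+n|^2>E$. We write $\cO(k,E)$ for the set of open channels, and $\xi_n:=|E-|k+n|^2|^{1/2}$. For open $n$,
\begin{equation}\label{grad}
\nabla_k\xi_n=\mathsf g\big(E^{-1/2}(k+n)\big),\qquad \mathsf g(p):=-p\,(1-|p|^2)^{-1/2},
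\end{equation}
and $\mathsf g$ is an odd diffeomorphism from the open unit ball onto $\re^d$.

\subsection{Statement of the main results}
\begin{theorem}\label{thm-a}
If \eqref{decay} holds with $\rho>1/2$, then $|\cC(E)|=0$ for every $E\in\re$. Hence $H$ has no eigenvalue.
\end{theorem}

Below $1/2$, the dispersion relation of the guided states can be prescribed. Recall that $\lambda$ is of Gevrey class $G^2$ if $|\partial^\alpha\lambda|\leq C^{|\alpha|+1}\alpha!^2$ for all $\alpha$.

\begin{theorem}\label{thm-b}
Let $\rho\in(0,1/2)$ and $\mu\geq1$. There is $E_0=E_0(\cL,\rho,\mu)$ such that the following holds for every $E\geq E_0$ and almost every $k_0\in\re^d$. Let $\lambda$ be a real function of class $G^2$ near $k_0$, with $\lambda(k_0)=E$ and $\nabla\lambda(k_0)=0$. Then $k_0$ has a neighborhood $K_0$ such that, for every $\varsigma>0$, there exist
\begin{enumerate}[(a)]
\item a real $V\in{\rm C}^\infty(\re^{1+d})$, $\cL$-periodic in $y$, with $|V(x,y)|\leq\varsigma\jx^{-\rho}$;
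\item a measurable set $K\subset K_0$ with $|K_0\setminus K|<\varsigma$, and a measurable family $(u_k)_{k\in K}$ of guided states with
$$H(k)u_k=\lambda(k)u_k,\qquad \|u_k(x,\cdot)\|_{{\rm L}^2(\cS)}\leq C\jx^{-\mu}.$$
\end{enumerate}
\end{theorem}

\begin{follow}\label{cor}
Let $\rho<1/2$. For every $d\geq1$ and every lattice $\cL$, there are smooth potentials obeying \eqref{decay} with an arbitrarily small constant, for which:
\begin{enumerate}[(i)]
\item a given sufficiently large energy $E$ is an eigenvalue of $H$ of infinite multiplicity; or
\item $H$ has non-empty singular continuous spectrum.
\end{enumerate}
\end{follow}

Some restriction on the energy is necessary in (i). The next result shows that bound states require diffraction in opposing directions. It covers the whole energy range considered in \cite{BBDS}.

\begin{theorem}\label{thm-c}
Assume only that $v(x)\to0$ as $|x|\to\infty$, and let $E\in\re$. For almost every $k\in\cC(E)$, the origin lies in the convex hull of $\{k+n,\ n\in\cO(k,E)\}$. In particular $H$ has no eigenvalue $E\leq\frac14\min_{n\in\cL^\perp\setminus\{0\}}|n|^2$.
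\end{theorem}

The substitution $V=E(1-\varepsilon)$ shows that $1/2$ is also the critical exponent for bound states of the Helmholtz equation $-\Delta u=E\varepsilon u$ with $\varepsilon-1=O(\jx^{-\rho})$. We do not settle the case $\rho=1/2$, and we make no claim about singular continuous spectrum when $\rho>1/2$.

The proof of Theorem \ref{thm-b} borrows two tools from quantum control. The first is the permutation of the levels of an ensemble of systems by chirped adiabatic pulses (\cite{LK}, \cite{LSR}, \cite{LBS}), which we justify, like Robin, Augier, Boscain and Sigalotti \cite{RABS}, through high order averaging. The second is the cancellation of unknown phases by echoes (\cite{Ha}, \cite{VKL}). Controllability alone would not suffice, since the exponent $1/2$ leaves very little room. A phase depending on $d$ variables, with gradient of size $L$, has to be produced with an error smaller than a large negative power of $L$, within a length $O(L)$, by a potential of size $L^{-1/2+2\epsilon}$. This is done in Proposition \ref{pr-phase}, which is the main step.

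\subsection{Outline}
Section \ref{sec-abs} contains the proofs of Theorems \ref{thm-a} and \ref{thm-c}. In Section \ref{sec-pul} we introduce two kinds of elementary potentials: swaps, which exchange two open channels, and mirrors, which damp a standing wave provided that its phase is right. In Section \ref{sec-con} we combine swaps in order to adjust this phase for most quasi-momenta at once, and we prove Theorem \ref{thm-b} and Corollary \ref{cor}. The asymptotic analysis of a single swap or mirror is carried out in Appendices A and B.

\section{Absence of eigenvalues: proofs of Theorems \ref{thm-a} and \ref{thm-c}}\label{sec-abs}

\subsection{Complex quasi-momenta}\label{sec-cq}
Fix $E$ and assume that $v(x)\to0$. Almost every $k_0$ satisfies $|k_0+n|^2\neq E$ and $\langle e,k_0+n\rangle\neq0$ for all $n\in\cL^\perp$ and all unit vectors $e$ parallel to a vector of $\cL$. Fix such $k_0$ and $e$. As $\langle e,\cL^\perp\rangle$ is a discrete subgroup of $\re$, we have, for $k$ in a ball around $k_0$,
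\begin{equation}\label{reg}
\big||k+n|^2-E\big|\geq c(1+|n|^2),\qquad|\langle e,k+n\rangle|\geq c>0,\qquad n\in\cL^\perp.
\end{equation}
The open channels are the same throughout this ball. We denote by $\Pi$ the orthogonal projection of $\cH$ on these channels, and put $\Pi^\perp:=1-\Pi$. By Fubini's theorem, $\cC(E)$ is null in the ball as soon as, for each point $k_1$ of the ball, some $t_0>0$, and a fixed null set $\mathcal N\subset\re^d$, the set
$$T:=\{t\in(-t_0,t_0),\ k_1+te\in\cC(E)\setminus\mathcal N\}$$
is null. For $t\in T$ we choose a corresponding guided state $u_t$.

Put $A(z):=H(k_1+ze)-E$ and $A_0(z):=A(z)-V$, for $z$ in $\Sigma:=\{|{\rm Re}\,z|<2t_0,\ {\rm Im}\,z>0\}$, with $t_0$ small. By \eqref{reg}, the imaginary part of the symbol of $A_0(z)$ has modulus at least $2c\,{\rm Im}\,z$. Thus $VA_0(z)^{-1}$ is compact, and its norm tends to zero as ${\rm Im}\,z\to\infty$. As in \cite{Th}, the analytic Fredholm theorem shows that
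\begin{equation}\label{thomas}
A(z)\mbox{ is Fredholm of index $0$ in $\Sigma$, and is invertible outside a discrete subset of $\Sigma$.}
\end{equation}
The difficulty is to pass from $\Sigma$ to the real axis, where $A(z)$ is in general not Fredholm. We use the cones $\Gamma_t:=\{|{\rm Re}\,z-t|<{\rm Im}\,z<t_1\}$, with $t_1<t_0$ small.

\begin{lemma}\label{lm-uni}
Let $T'\subset\re$ be bounded, let $\cX$ be a Hilbert space, and let $F$ be an analytic function from $\Omega:=\bigcup_{t\in T'}\Gamma_t$ to $B(\cX)$. Assume that:
\begin{enumerate}[(i)]
\item $\{F(z)u,\ z\in\Omega,\ \|u\|\leq1\}$ is relatively compact;
\item $1+F(z)$ is injective outside a discrete subset of $\Omega$;
\item for each $t\in T'$ there is $u\neq0$ such that $(1+F(t+\ii\tau))u\to0$ as $\tau\downarrow0$.
\end{enumerate}
Then $T'$ is a null set.
\end{lemma}
\begin{proof}
We may assume that ${\rm diam}\,T'<t_1$. Then $\Omega$ is a Jordan domain whose boundary is rectifiable and contains $T'$. By (i) there is a finite rank projection $\pi$ with $\|(1-\pi)F\|\leq1/2$ on $\Omega$. Write
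$$1+F=(1+(1-\pi)F)(1+F_1),\qquad F_1:=(1+(1-\pi)F)^{-1}\pi F.$$
The norm and the rank of $F_1$ are bounded. So $D:=\det(1+F_1)$ is bounded and analytic, and $\|(1+F_1)^{-1}\|\leq C/|D|$. We have $D\not\equiv0$ by (ii), and $D(t+\ii\tau)\to0$ for $t\in T'$ by (iii). But a nonzero bounded analytic function in such a domain has a nonzero nontangential limit at almost every boundary point \cite[Theorem 10.3]{Du}.
\end{proof}

\subsection{Asymptotics in the open channels}
In the variables $w_n^\pm:=\xi_n^{1/2}u_n\mp\ii\xi_n^{-1/2}u_n'$, where the $u_n(x)$ are the open Fourier coefficients of $u$, the equation $\Pi(H(k)-E)\Pi u=f$ reads
\begin{equation}\label{open}
w'=\ii(\Xi+\mathsf V(x))w+(\pm\ii\xi_n^{-1/2}f_n),\qquad\Xi:={\rm diag}(\pm\xi_n),\qquad\mathsf V_{(n,\sigma),(m,\sigma')}:=-\frac{\sigma\hat V_{n-m}}{2(\xi_n\xi_m)^{1/2}}.
\end{equation}
Let $\cU(x,x')$ be the propagator of this system for real $k$, and let $\cU_0(x,x')$ be the propagator obtained by keeping only the diagonal of $\mathsf V$. The latter is diagonal and unitary. The next lemma is a version, for systems and at fixed energy, of the WKB theorem of Christ and Kiselev \cite{CK} and Remling \cite{Re}.

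\begin{lemma}\label{lm-wkb}
Let $\rho>1/2$. For almost every $k$ in the ball, $\cU(x,x')-\cU_0(x,x')\to0$ as $x,x'\to+\infty$, and as $x,x'\to-\infty$.
\end{lemma}
\begin{proof}
We treat $+\infty$. The propagator $U(x,x'):=\cU_0(0,x)\cU(x,x')\cU_0(x',0)$ has a generator $\mathsf B(x)$ whose nonzero entries are of the form
$$c_1(k)\hat V_{n-m}(x)\exp\Big(\ii\omega(k)x+\ii c_2(k)\int_0^x\hat V_0\Big).$$
Here $c_1,c_2$ are smooth, $c_2$ is real, and $\omega$ is either $\pm(\xi_n+\xi_m)$, or $\pm(\xi_n-\xi_m)$ with $n\neq m$. By \eqref{grad}, $\nabla\omega\neq0$ when $2k\notin\cL^\perp$. Let $\varphi\geq0$ be a smooth cutoff near such a point. For $x,x'\in I_j:=[2^j,2^{j+1}]$ and $j$ large, the mean of $\hat V_0$ between $x'$ and $x$ is small, so two integrations by parts give
$$\Big|\int\varphi(k)\exp\Big(\ii\omega(k)(x-x')+\ii c_2(k)\int_{x'}^x\hat V_0\Big)\dd k\Big|\leq C\langle x-x'\rangle^{-2}.$$
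By Schur's test, $X_I:=\int_I\mathsf B$ satisfies $\int\varphi\|X_I\|^2\dd k\leq C\int_Iv^2$ for each interval $I\subset I_j$. Sum this over the dyadic intervals $I\subset I_j$ of length at least $1$, and fix $0<\gamma<\rho-1/2$. The Borel-Cantelli lemma shows that, for almost every $k$ and all large $j$,
$$\sum_I\|X_I\|^2\leq\sigma_j^2,\qquad\sigma_j:=2^{-\gamma j}.$$
Write the propagator across $I$ as $U_I=1+X_I+R_I$, and put $r_l:=\sum_{|I|=2^l}\|R_I\|$. We have $r_0\leq C\int_{I_j}v^2\leq\sigma_j^2$. If $I'$ and $I''$ are the two halves of $I$, then $R_I=R_{I'}+R_{I''}+(U_{I''}-1)(U_{I'}-1)$, whence $r_{l+1}\leq r_l+\sigma_j^2+r_l^2$. By induction $r_l\leq(2l+1)\sigma_j^2\leq\sigma_j$ for $l\leq j$, so that $\|U_I-1\|\leq2\sigma_j$. Any subinterval of $I_j$ is a disjoint union of at most $2j$ such dyadic intervals and two intervals of length less than $1$. The propagator across it is thus $1+O(j\sigma_j)$, and $\sum_jj\sigma_j<\infty$.
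\end{proof}

\subsection{Proof of Theorem \ref{thm-a}}
Let $\mathcal N$ be the exceptional set of Lemma \ref{lm-wkb}, and let $\epsilon>0$ be small. The set $T$ is the union, over the large integers $X$, of the sets $T_X$ of those $t\in T$ for which $\|\cU(x,\pm X)-\cU_0(x,\pm X)\|\leq\epsilon$ whenever $\pm x\geq X$. We apply Lemma \ref{lm-uni} to $T_X$. Define
$$A_1(z):=A_0(z)+1_{|x|>X}(\Pi V\Pi+\Pi^\perp V\Pi^\perp),\qquad V_1:=A(z)-A_1(z).$$
The operator $A_1(z)$ commutes with $\Pi$, and we invert its two blocks separately. Fix $s\in(1/2,\rho)$.

By \eqref{reg}, the real part of the closed block is bounded below by $c(1-\Delta)$, if $X$ is large and $t_1$ is small. This remains true after conjugation by $\langle\epsilon x\rangle^{\rho-s}$. Hence this block is invertible, and its inverse is bounded from $\jx^{s-\rho}{\rm L}^2$ to $\jx^{s-\rho}{\rm H}^1$, uniformly in $z$.

The open block corresponds to \eqref{open} with $\mathsf V$ replaced by $\mathsf V_X:=1_{|x|>X}\mathsf V$, all coefficients being continued analytically in $z$. Let $t\in T_X$, $z\in\Gamma_t$ and $\tau:={\rm Im}\,z$. Using the propagators at $k_1+te$, put $G(x):=\cU(x,\pm X)\cU_0(x,\pm X)^{-1}$ for $\pm x\geq X$, and $G(x):=1$ otherwise. Then $\|G-1\|\leq\epsilon$, and the substitution $w=G\tilde w$ turns the matrix of the system into
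$$\ii\big(\Xi(t)+{\rm diag}\,\mathsf V_X(x,t)+(z-t)\Xi'(t)\big)+\mathcal E(x),\qquad\|\mathcal E\|\leq C(\epsilon+X^{-\rho}+t_1)\tau.$$
The diagonal entries of $\Xi'(t)$ are real and bounded away from zero, by \eqref{grad} and \eqref{reg}. Without $\mathcal E$, the system is therefore invertible in ${\rm L}^2$, with a Green kernel bounded by $\e^{-2c\tau|x-x'|}$ for some $c>0$. Since $\|\mathcal E\|/\tau$ is small, a Neumann series shows that the open block is invertible, and that $u=A_1(z)^{-1}\Pi f$ obeys
\begin{equation}\label{green}
\|u(x,\cdot)\|+\|\partial_xu(x,\cdot)\|\leq C\int_\re\e^{-c\tau|x-x'|}\|\Pi f(x',\cdot)\|\dd x'.
\end{equation}

Let $\cX$ be the space with squared norm $\|\jx^{-s}\Pi u\|^2+\|\Pi^\perp u\|^2$. For $|x|>X$, the operator $V_1$ only couples open channels to closed ones. As $v\in{\rm L}^2(\re)$ and $s<\rho$, the maps
$$V_1:\cX\to\cH,\qquad\Pi V_1:\cX\to{\rm L}^1(\re;{\rm L}^2(\cS)),\qquad\Pi^\perp V_1:\cX\to\jx^{s-\rho}\cH$$
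are bounded. So $F(z):=A_1(z)^{-1}V_1$ is analytic with values in $B(\cX)$. For $\|u\|_\cX\leq1$, the finitely many open components of $F(z)u$ are uniformly bounded together with their derivatives, by \eqref{green}, and $\Pi^\perp F(z)u$ is bounded in $\jx^{s-\rho}{\rm H}^1$. Since $1/2<s<\rho$, this gives (i). An element of $\ker(1+F(z))$ lies in ${\rm H}^2$ and is annihilated by $A(z)$, so (ii) follows from \eqref{thomas}. Finally, $(1+F(z))u_t=A_1(z)^{-1}A(z)u_t$ and $\|A(t+\ii\tau)u_t\|=O(\tau)$. By \eqref{green} and the Cauchy-Schwarz inequality, $\|(1+F(t+\ii\tau))u_t\|_\cX=O(\tau^{1/2})$, which is (iii). Thus $T$ is null. Countably many of the balls of \S\ref{sec-cq} cover almost all of $\re^d$, and the theorem follows. \qed

\subsection{Proof of Theorem \ref{thm-c}}
Let $k_0$ be as in \S\ref{sec-cq}, and assume that the origin is not in the convex hull at $k_0$. Lattice directions being dense, we may choose $e$ so that $\langle e,k+n\rangle\geq c>0$ for all open $n$ and all $k$ near $k_0$. It is enough to show that $T$ is null.

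Let $\pi_j$ be finite rank orthogonal projections increasing to the identity of $\cH$. Since $V:\cH\to{\rm H}^{-1}$ is compact, $\|V(1-\pi_j)\|_{\cH\to{\rm H}^{-1}}\leq\epsilon$ for large $j$. Fix such a projection $\pi=\pi_j$. Let $(A(z)+\ii\pi)u=f$, with $\tau={\rm Im}\,z\in(0,t_1)$. Pairing with $\Pi^\perp u$ and taking the real part, then pairing with $u$ and taking the imaginary part, we find
$$\|\Pi^\perp u\|_{{\rm H}^1}\leq C(\|f\|+\|\pi u\|+\epsilon\|u\|),\qquad\tau\big(c\|u\|^2-C\|\Pi^\perp u\|^2_{{\rm H}^1}\big)+\|\pi u\|^2\leq|\langle f,u\rangle|.$$
For $\epsilon$ and $t_1$ small, it follows that $\tau\|u\|^2+\|\pi u\|^2\leq C(|\langle f,u\rangle|+\|f\|^2)$. With \eqref{thomas}, this shows that $A(z)+\ii\pi$ is invertible, that $\|\pi(A(z)+\ii\pi)^{-1}\|\leq C\tau^{-1/2}$, and that $F(z):=-\ii\pi(A(z)+\ii\pi)^{-1}\pi$ is uniformly bounded on ${\rm Ran}\,\pi$. If $(1+F(z))g=0$, then $(A(z)+\ii\pi)^{-1}g\in\ker A(z)$. Moreover
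$$(1+F(t+\ii\tau))\pi u_t=\pi(A(t+\ii\tau)+\ii\pi)^{-1}A(t+\ii\tau)u_t=O(\tau^{1/2}).$$
By Lemma \ref{lm-uni}, $\{t\in T,\ \pi_ju_t\neq0\}$ is null, and these sets cover $T$. For the last assertion, note that there is at most one open channel when $4E\leq\min_{n\neq0}|n|^2$. \qed

\section{Basic properties of swaps and mirrors}\label{sec-pul}

\subsection{Choice of the parameters}
Let $\rho$ and $\mu$ be as in Theorem \ref{thm-b}. We fix $\epsilon\in(0,1/20)$ with $2\epsilon<1/2-\rho$, and then $\epsilon'$ and two integers $P,r$ such that
\begin{equation}\label{param}
\epsilon':=\frac{\epsilon}{4d(d+3)},\qquad P\geq\frac{6(\mu+2)}{\epsilon'},\qquad r\geq d+3,\qquad\frac{\epsilon(r-1)}{2d}\geq4P+1.
\end{equation}

\begin{lemma}\label{lm-gen}
There is $E_0$ such that, for every $E\geq E_0$ and almost every $k_0$, each channel is open or closed at $(k_0,E)$, and the following hold at this point, with $\cO:=\cO(k_0,E)$:
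\begin{enumerate}[(a)]
\item the numbers $\xi_n$, $n\in\cO$, are linearly independent over $\mathbb Q$;
\item every vector of $\re^d$ is a combination of the $\nabla\xi_n$, $n\in\cO$, with nonnegative coefficients;
\item there are $n_0,\ldots,n_d\in\cO$ for which the $\nabla\xi_{n_i}$ are affinely independent, and no nonzero polynomial of degree $<r$ vanishes at all the points $\nabla\xi_m$, $m\in\cO':=\cO\setminus\{n_0,\ldots,n_d\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{grad}, the points $\nabla\xi_n$ become arbitrarily dense in the unit ball as $E\to\infty$, uniformly in $k_0$, even after removal of any $d+1$ of them. This gives (b) and, by compactness of the set of normalized polynomials of degree $<r$, also (c). For (a) it is enough, by analyticity, to check that no nontrivial combination $\sum c_n\xi_n$ of open channels vanishes on an open set of $k$. Among the spheres $|k+n|^2=E$ with $c_n\neq0$, one contains a point which lies on no other: take an extreme point of their union in a generic direction. On a line joining the open set to this point, each $\xi_n$ is the square root of a quadratic polynomial with simple real roots. These functions continue analytically to the upper half-plane, and exactly one of them branches at the chosen point.
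\end{proof}

We fix $E$ and $k_0$ as in the lemma and $\lambda$ as in Theorem \ref{thm-b}, and we put
$$N:=\#\cO,\qquad J:=2PN+P+5.$$
Note that $N\geq3$. From now on $\xi_n(k):=|\lambda(k)-|k+n|^2|^{1/2}$. Since $\nabla\lambda(k_0)=0$, this changes neither the values nor the gradients at $k_0$. For distinct $n,m\in\cO$, the function $\omega_{nm}:=\xi_n-\xi_m$ has a nonzero gradient at $k_0$. By (c), the functions
$$\kappa_i:=\omega_{n_{i-1}n_i}(k)-\omega_{n_{i-1}n_i}(k_0),\qquad1\leq i\leq d,$$
are coordinates near $k_0$. Let $K_0$ be the cube $|\kappa|_\infty\leq\delta_0$, and let $\|\cdot\|_{C^r}$ be the norm of ${\rm C}^r(K_0)$ in these coordinates. We fix an integer $C_1$ such that all the $\omega_{nm}$, as well as $2\xi_{n_0}$, have Lipschitz constant at most $C_1/4-1$ for $|\kappa|_\infty$ near $k_0$.

Three more parameters are chosen in the following order: a large integer $B$, the small number $\delta_0$, and a length $L\to\infty$. The letter $C$ denotes constants independent of $\delta_0$ and $L$. We write $F\lessapprox m$ if $|F|\leq m(\log L)^{O(1)}$. The constants in $O$, $o$ and $\lessapprox$ may depend on $\delta_0$ and on the order of a derivative. All statements are meant for $\delta_0$ small and $L$ large. We set
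$$a:=L^{-1/2+2\epsilon},\qquad\ell_0:=L^{1-2\epsilon},\qquad\vartheta:=(\log L)^{-2}.$$

Let $j_*$ be the largest integer with $B^{j_*d}\leq L^\epsilon$, and let $j_1:=\lfloor j_*/2\rfloor$. For $0\leq j\leq j_*$ we divide $K_0$ into $B^{jd}$ cubes of half-side $\delta_j:=B^{-j}\delta_0$, called the \emph{cells of level $j$}. If $\phi$ is of class ${\rm C}^r$ on each of them, with possible jumps between cells, we put
$$\|\phi\|_j:=\max_{|\alpha|\leq r}\ \sup\ \delta_j^{|\alpha|}|\partial_\kappa^\alpha\phi|.$$
Finally, $K(L)$ is the set of $k\in K_0$ such that ${\rm dist}(\omega_{nm}(k)-\omega_{nm}(k_0),\delta_j\Z)\geq2C_1\vartheta\delta_j$ for all $n\neq m$ and all $j\leq j_*$. Each level removes a set of measure $O(\vartheta)$, so
\begin{equation}\label{good}
|K_0\setminus K(L)|=O(1/\log L).
\end{equation}

\subsection{The pulses and the reduced system}
All our potentials are even in $y$, so the matrix $\cV_{nm}(x):=(\xi_n\xi_m)^{-1/2}\hat V_{n-m}(x)$, $n,m\in\cL^\perp$, is real and symmetric. Its norm in $\ell^2$ is at most $Cv(x)$. In terms of $q_n:=\xi_n^{1/2}u_n$ and $p_n:=\xi_n^{-1/2}u_n'$, the equation $H(k)u=\lambda(k)u$ is the real Hamiltonian system
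\begin{equation}\label{sys}
q_n'=\xi_np_n,\qquad p_n'=\mp\xi_nq_n+(\cV q)_n,
\end{equation}
with the upper sign for open channels. We consider real solutions $Y=(q,p)$ which are continuous with values in $\ell^2\oplus\ell^2$, and their open part $w:=(q_n-\ii p_n)_{n\in\cO}\in\C^N$. Across an interval of length $t$ where $V=0$, the vector $w$ is multiplied by $D(t):={\rm diag}(\e^{\ii t\xi_n})$.

Let $\chi\in{\rm C}_0^\infty((-1,1);[0,1])$ be equal to $1$ for $|s|\leq1-\vartheta$, with all derivatives $\lessapprox1$. Fix $\chi_0\in{\rm C}_0^\infty(-\frac12,\frac12)$, real and equal to $1$ on $[-\frac14,\frac14]$. A \emph{profile} is a product $f$ of $\chi_0$ and a real polynomial of degree $<r$, such that $|f''|\leq1/2$. Profiles form a compact convex neighborhood of $0$ in a finite-dimensional space, whose norm is written $|f|$. We denote by $\zeta_f$ the inverse of the increasing function $\zeta\mapsto\zeta+f'(\zeta)$.

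A \emph{pulse} is a potential of one of the two following kinds. It is supported in an interval $|x-x_c|\leq\ell$, where $\ell_0\leq\ell\leq L\log L$. We write $s:=(x-x_c)/\ell$, and the phase $\theta(x)$ vanishes at $s=-1$.

\medskip\noindent
\emph{Swaps.} Let $n\neq m$ be open. A \emph{band} for $(n,m)$ is a pair $(\omega_c,\delta)$ such that, for some $j\leq j_*$,
$$\delta\in\{\delta_j,C_1\delta_j\},\qquad\omega_c-\omega_{nm}(k_0)\in\delta_j\Z\cap[-C_1\delta_0,C_1\delta_0].$$
The swap with this band, half-length $\ell$ and profile $f$ is
$$V=-8a\chi(s)\cos\theta(x)\cos\langle n-m,y\rangle,\qquad\theta'(x)=\omega_c+\delta\zeta_f(s).$$
We put $\zeta(k):=(\omega_{nm}(k)-\omega_c)/\delta$. By the definition of $K(L)$,
\begin{equation}\label{edge}
\big||\zeta(k)|-1\big|\geq2\vartheta,\qquad k\in K(L).
\end{equation}

\noindent
\emph{The mirror.} Here $\ell=\ell_0$, $\delta=C_1\delta_0$, and
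$$V=-4a_*\chi(s)\cos\theta(x),\qquad\theta'(x)=2\xi_{n_0}(k_0)+\delta s,\qquad a_*^2:=\frac{3P\delta\,\xi_{n_0}(k_0)^2\log L}{2\pi\ell_0}.$$
Notice that $\ell_0^{-1}\leq a_*\leq a$.

\medskip
Let $\cT(b_0)$ be the class of smooth functions of $(s,k,f)$ which vanish for $s\notin{\rm supp}\,\chi$, and whose derivatives of all orders, including zero, are $\lessapprox b_0$. The first lemma removes the closed channels and the non-resonant terms. Its proof is postponed to Appendix A.

\begin{lemma}\label{lm-av}
For each pulse there is a real-linear map $Y\mapsto\hat w\in\C^N$, depending on $x$ and $k\in K_0$, such that $|\hat w-w|\lessapprox a|Y|$, $\hat w=w$ at both ends of the pulse, and every real solution of \eqref{sys} satisfies
\begin{equation}\label{red}
\hat w'=\cA\hat w+O(L^{-J})|Y|.
\end{equation}
The component $o\in\cO$ of $\cA\hat w$ is $\ii(\xi_o+c_o)\hat w_o$, with the following additional terms:
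\begin{enumerate}[(a)]
\item for a swap, $\ii b\e^{\ii\theta}\hat w_m$ if $o=n$, and $\ii\bar b\e^{-\ii\theta}\hat w_n$ if $o=m$;
\item for the mirror, $\ii b\e^{\ii\theta}\overline{\hat w_{n_0}}$ if $o=n_0$.
\end{enumerate}
The $c_o$ are real. For a swap, $c_o$ and $b-a\chi(\xi_n\xi_m)^{-1/2}$ belong to $\cT(a^2)$. For the mirror, $c_o$ and $b-a_*\chi/\xi_{n_0}$ belong to $\cT(a_*^2)$.
\end{lemma}

We call $\hat w'=\cA\hat w$ the \emph{reduced system}, with $\cA:=\ii\,{\rm diag}(\xi_o)$ and $\hat w:=w$ between the pulses.

\subsection{Transfer matrices}
Transfer matrices will always refer to the reduced system. They do not depend on the position $x_c$ of the pulse. The next two lemmas are proved in Appendix B.

\begin{lemma}\label{lm-swap}
The reduced evolution inside a swap is unitary. Its transfer matrix $G=G_f(k)$ has the following properties.
\begin{enumerate}[(a)]
\item There are real functions $\psi_o(k,f)$, $o\in\cO$, with derivatives of all orders $\lessapprox a^2\ell$, such that $G$ multiplies the component $o\notin\{n,m\}$ by $\e^{\ii(2\ell\xi_o+\psi_o)}$, and $\det G=\prod_{o\in\cO}\e^{\ii(2\ell\xi_o+\psi_o)}$.
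\item Up to $O(L^{-J})$, the block of $G$ with indices $n,m$ is diagonal if $|\zeta|\geq1+2\vartheta$, and antidiagonal if $|\zeta|\leq1-2\vartheta$.
\item For $|\zeta|\leq1/2$ we have $G_{mn}=\e^{\ii\alpha}+O(L^{-J})$, with
$$\alpha=\ell(\xi_n+\xi_m-\omega_c)+\ell\delta\Big(\frac{1+\zeta^2}2+f(\zeta)+\alpha_1(k,f)\Big),$$
where $\alpha_1$ is real and its derivatives of all orders with respect to $(k/\delta,f)$ are $\lessapprox L^{-\epsilon}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lm-mir}
The transfer map $M$ of the mirror multiplies each component $o\neq n_0$ by a factor $\e^{\ii\psi}$, with $\psi$ real and $\|\psi\|_{C^r}\leq L$. The reduced propagator between any two points of the mirror has norm at most $L^{2P}$. Moreover there is a real function $\beta$ with $\|\beta\|_{C^r}\leq L$ and the following property. If $k\in K_0$ and $|\hat w_{n_0}-\e^{\ii\beta(k)}|\leq L^{-4P}$ at the left end, then $|\hat w_{n_0}|\leq L^{1/2}$ throughout the mirror, and $|\hat w_{n_0}|\leq L^{-P}$ at the right end.
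\end{lemma}

\section{Construction of the guided states: proofs of Theorem \ref{thm-b} and Corollary \ref{cor}}\label{sec-con}
To use Lemma \ref{lm-mir} we must bring the wave to the mirror with the phase $\beta(k)$, for most $k$ at once. This is the purpose of the first two subsections.

\subsection{Trains and their inverses}
A \emph{train} is a finite succession of swaps and of intervals where $V=0$. We use the same letter for a train and for its transfer matrix, so that $G_2G_1$ means $G_1$ followed by $G_2$, and we write $|G|$ for the length of $G$. All trains below have length $O(L)$, hence fewer than $L$ pulses. The sign $\simeq$ means equality on $K(L)$ up to $O(L^{1-J})$. By \eqref{edge} and Lemma \ref{lm-swap}, each train is $\simeq$ a permutation matrix, depending on $k$, times a diagonal unitary matrix. We say that the train is \emph{diagonal} if the permutation is trivial throughout $K(L)$. The entries of a train may depend on $k$ in a very irregular way, but Lemma \ref{lm-swap}(a) shows that its determinant does not:
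\begin{equation}\label{det}
\det G=\e^{\ii\psi_G}\ \mbox{ on }K_0,\qquad\|\psi_G\|_{C^r}\leq C|G|.
\end{equation}

The swap with band $(\omega_{nm}(k_0),C_1\delta_0)$, half-length $\ell_0$ and profile $0$ has $|\zeta|\leq1/4$ on all of $K_0$. With $N-1$ such swaps we form a train $Z$ whose permutation is a fixed cycle $\sigma$ of length $N$. By Lemma \ref{lm-swap}(a),(c),
\begin{equation}\label{cycle}
Z_{\sigma(n)n}\simeq\e^{\ii\alpha_n},\qquad\|\alpha_n\|_{C^r}=O(\ell_0),\qquad n\in\cO.
\end{equation}

\begin{lemma}\label{lm-inv}
For each train $G$ there are a train $G^\dagger$ and a real function $\Psi_G$ such that
$$G^\dagger\simeq\e^{\ii\Psi_G}G^{-1},\qquad|G^\dagger|+\|\Psi_G\|_{C^r}\leq C(|G|+\ell_0).$$
\end{lemma}
\begin{proof}
The train $G^{N!}$ is diagonal, so $ZG^{N!}$ has the permutation $\sigma$. Hence $(ZG^{N!})^N$ is $\simeq$ the scalar $(-1)^{N-1}\det(ZG^{N!})$. Take $G^\dagger:=(ZG^{N!})^{N-1}ZG^{N!-1}$ and use \eqref{det}.
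\end{proof}

\subsection{Producing a prescribed phase}
By Lemma \ref{lm-swap}(c), a change of profile produces a phase which is essentially a function of the single variable $\omega_{nm}(k)$. On a small cell, sums of such functions reproduce any Taylor polynomial of degree $<r$. We shall address the cells one at a time, and correct the error on finer and finer cells.

\begin{lemma}\label{lm-syn}
Let $0\leq j_0\leq j_*$ and $\eta>0$, and assume that $\Theta:=L^\epsilon\ell_0+\eta B^{j_0(d+1)}/\delta_0$ is $O(L)$. There is a real function $\Psi$ with $\|\Psi\|_{C^r}\leq C\Theta$ and the following property. For every real $\phi$ with $\|\phi\|_{j_0}\leq\eta$, there is a diagonal train $W$ such that $|W|\leq C\Theta$ and
$$W_{n_0n_0}=\e^{\ii(\Psi+\phi)}+O\big(\eta B^{-(r-1)(j_*-j_0)}+L^{1-J}\big)\quad\mbox{on }K(L).$$
\end{lemma}
It is essential that $\Psi$ does not depend on $\phi$.
\begin{proof}
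Put $\eta_j:=\eta B^{-(r-1)(j-j_0)}$ and, for $j_0<j\leq j_*$, $\ell_j:=\ell_0+C_2\eta_{j-1}/\delta_j$. The constant $C_2$ is fixed below.

\smallskip\noindent
1. \emph{Acting on one cell.} Let $Q$ be a cell of level $j$, with center $\kappa^Q$. For $1\leq i\leq d$, let $S_i$ be the swap for $(n_{i-1},n_i)$ with band $(\omega_{n_{i-1}n_i}(k_0)+\kappa^Q_i,\delta_j)$, half-length $\ell_0$ and profile $0$. For $k\in K(L)$, it exchanges the two channels if and only if $|\kappa_i-\kappa_i^Q|<\delta_j$. Therefore $S_Q:=S_d\cdots S_1$ sends $n_0$ to $n_d$ if $k\in Q$. On any other cell of level $j$, it sends $n_0$ to a channel $o\in\{n_0,\ldots,n_{d-1}\}$ which depends only on that cell.

For $m\in\cO'$, choose a band $(\omega_c,\delta)$ for $(n_d,m)$, with $\delta=C_1\delta_j$, whose function $\zeta=\zeta_m$ satisfies $|\zeta_m|\leq1/4$ on $Q$. This is possible by the choice of $C_1$. Let $G_f$ be the swap with this band, half-length $\ell_j$ and profile $f$, and define
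$$W_{Q,m}:=S_Q^\dagger G_0^\dagger G_fS_Q\simeq\e^{\ii\Psi_{Q,m}}S_Q^{-1}G_0^{-1}G_fS_Q.$$
Here $\Psi_{Q,m}:=\Psi_{S_Q}+\Psi_{G_0}$ is independent of $f$, and $|W_{Q,m}|+\|\Psi_{Q,m}\|_{C^r}\leq C\ell_j$. Since $G_0$ and $G_f$ have the same permutation, $W_{Q,m}$ is diagonal. By Lemma \ref{lm-swap}, its entry $(n_0,n_0)$ is $\simeq\exp\ii(\Psi_{Q,m}+\phi_{Q,m})$, where
$$\phi_{Q,m}=\begin{cases}\ell_j\delta\big(f(\zeta_m)+\alpha_1(k,f)-\alpha_1(k,0)\big)&\mbox{on }Q,\\ \psi_o(k,f)-\psi_o(k,0)&\mbox{on the other cells of level }j.\end{cases}$$
Consequently
\begin{equation}\label{resp}
\big\|1_Q\big(\phi_{Q,m}-\ell_j\delta f(\zeta_m)\big)\big\|_j\lessapprox L^{-\epsilon}\ell_j\delta|f|,\qquad\|(1-1_Q)\phi_{Q,m}\|_j\lessapprox a^2\ell_j|f|.
\end{equation}

\noindent
2. \emph{One level.} In this step the constants $C$ are independent of $B$. Let $\phi_{j-1}$ satisfy $\|\phi_{j-1}\|_{j-1}\leq\eta_{j-1}$. On a cell $Q$ of level $j$ we use the variable $z:=(\kappa-\kappa^Q)/\delta_j\in[-1,1]^d$. The Taylor polynomial $T_Q(z)$ of $\phi_{j-1}$ of degree $r-1$ has coefficients at most $\eta_{j-1}$, and differs from $\phi_{j-1}$ by at most $CB^{-r}\eta_{j-1}$ in ${\rm C}^r([-1,1]^d)$. In the same norm, $\zeta_m$ differs by at most $C\delta_0$ from
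$$\tilde\zeta_m(z):=\zeta_m|_{z=0}+C_1^{-1}\langle g_m,z\rangle,\qquad g_m:=\nabla_\kappa\omega_{n_dm}(k_0).$$
By Lemma \ref{lm-gen}(c), no nonzero homogeneous polynomial of degree $l<r$ vanishes at all the $g_m$. By duality, the powers $\langle g_m,z\rangle^l$ span the homogeneous polynomials of degree $l$. Hence $T_Q=\sum_{m\in\cO'}T_{Q,m}(\tilde\zeta_m)$, where the $T_{Q,m}$ are polynomials in one variable, of degree $<r$, with coefficients at most $C\eta_{j-1}$. In $W_{Q,m}$ we take $f:=\chi_0T_{Q,m}/(\ell_j\delta)$, which is a profile if $C_2$ is large.

Put $\phi_j:=\phi_{j-1}-\sum_{Q,m}\phi_{Q,m}$. There are at most $NL^\epsilon$ terms, and $L^\epsilon a^2/\delta_j=O(L^{-1+6\epsilon})$. So \eqref{resp} gives
$$\|\phi_j\|_j\leq C\big(B^{-r}+\delta_0+o(1)\big)\eta_{j-1}.$$
We now fix $B\geq\max(2,3C)$ and require $\delta_0\leq B^{-r}$. Then $\|\phi_j\|_j\leq\eta_j$.

\smallskip\noindent
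3. \emph{Conclusion.} Start from $\phi_{j_0}:=\phi$, apply step 2 for $j=j_0+1,\ldots,j_*$, and let $W$ be the product of all the $W_{Q,m}$ and $\Psi$ the sum of all the $\Psi_{Q,m}$. Then $W_{n_0n_0}\simeq\exp\ii(\Psi+\phi-\phi_{j_*})$ and $|\phi_{j_*}|\leq\eta_{j_*}$. Since $r\geq d+3$,
$$|W|+\|\Psi\|_{C^r}\leq C\sum_{j_0<j\leq j_*}B^{jd}\ell_j\leq CL^\epsilon\ell_0+\frac{C\eta}{\delta_0}B^{(j_0+1)(d+1)}\sum_{l\geq0}B^{l(d+2-r)}\leq C\Theta.\qedhere$$
\end{proof}

The train of Lemma \ref{lm-syn} creates an unwanted phase $\Psi$, comparable to its own length. This is harmless only if the train is much shorter than the gradient of the phase to be produced. We arrange this by first letting the wave spend suitable lengths in the various open channels. Here Lemma \ref{lm-gen}(b) is needed, in accordance with Theorem \ref{thm-c}.

\begin{pr}\label{pr-phase}
Let $L\leq\Lambda=O(L)$, and let $\phi=\phi'+\phi''$ be real, with $\|\phi'\|_{C^r}\leq\Lambda$ and $\|\phi''\|_{j_1}\leq4$. There is a diagonal train $W$ such that $|W|\leq C\Lambda$ and $W_{n_0n_0}=\e^{\ii\phi}+O(L^{-4P-1})$ on $K(L)$.
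\end{pr}
\begin{proof}
Let $\Psi_1$ and $\Psi_2$ be the functions given by Lemma \ref{lm-syn} for $(j_0,\eta)=(j_1,4)$ and for $(j_0,\eta)=(0,\delta_0^{3/2}\Lambda)$. The corresponding values of $\Theta$ are $o(L)$ and $\delta_0^{1/2}\Lambda+o(L)$. By \eqref{param}, the error term of the lemma is $O(L^{-4P-1})$ in both cases.

Given $t_n\geq0$, $n\in\cO$, let $W_3$ be the product of the trains $ZD(t_n)$, taken in the order $n=n_0,\sigma(n_0),\ldots,\sigma^{N-1}(n_0)$. It is diagonal, and by \eqref{cycle} its entry $(n_0,n_0)$ is $\simeq\exp\ii(\Psi_3+\sum t_n\xi_n)$, where $\Psi_3:=\sum\alpha_n$. For $\delta_0$ small, the function $g:=\phi'-\Psi_1-\Psi_2-\Psi_3$ satisfies $\|g\|_{C^r}\leq2\Lambda$. By Lemma \ref{lm-gen}(b) we can choose $t_n\in[0,C\Lambda]$ and $l\in\Z$ so that $\tilde g:=g-\sum t_n\xi_n-2\pi l$ obeys $\nabla\tilde g(k_0)=0$ and $|\tilde g(k_0)|\leq\pi$. Then
$$\|\tilde g\|_0\leq\pi+C\delta_0^2\Lambda\leq\delta_0^{3/2}\Lambda.$$
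Let $W_1$ and $W_2$ be the trains which Lemma \ref{lm-syn} associates with $\phi''$ and $\tilde g$. The product $W_1W_2W_3$ has the required properties.
\end{proof}

\subsection{Damping all the open channels}
The incoming wave will be approximated by polynomials in $k$. Their arguments are admissible as $\phi''$, after removal of a small set.

\begin{lemma}\label{lm-pol}
Let $F$ be a complex polynomial in $k$ of degree at most $L^{\epsilon'}$. There is a real $\phi''$ with $\|\phi''\|_{j_1}\leq4$ such that $F=|F|\e^{\ii\phi''}$ on $K_0$, outside a set of measure $O(L^{-\epsilon'})$.
\end{lemma}
\begin{proof}
We may assume $F\not\equiv0$. Put $R:=L^{\epsilon'}$ and $t:=R^{d+3}=L^{\epsilon/(4d)}$. For a polynomial $g$ of degree at most $R$ in one variable, $|g'|>t|g|$ can hold only within distance $R/t$ of a root, hence on a real set of measure at most $2R^2/t$. Apply this to all the derivatives of $F$ on all lines parallel to the axes. Outside a subset of $K_0$ of measure $O(R^{d+2}/t)$, we get $F\neq0$ and $|\partial^\alpha F|\leq t^{|\alpha|}|F|$ for all $\alpha$. If $k_*$ is such a point, Taylor's formula gives $|F/F(k_*)-1|\leq1/2$ in a complex ball of radius $c/t$ around $k_*$. As $t\delta_{j_1}=O(L^{-\epsilon/(4d)})$, Cauchy's estimates show that a branch of $\arg F$ satisfies the required bounds on the cell of level $j_1$ containing $k_*$. On cells containing no such point we put $\phi'':=0$.
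\end{proof}

\begin{pr}\label{pr-stage}
Let $w^{\rm in}(k):=D(t)F(k)$, where $0\leq t\leq L$ and $F$ is a $\C^N$-valued polynomial of degree at most $L^{\epsilon'}$. There are a succession of pulses in $[L,L\log L]$ and a measurable set $K'\subset K_0$, with $|K_0\setminus K'|=O(1/\log L)$, such that the following holds for $k\in K'$. All the propagators of the reduced system have norm at most $L^{2PN}$, and its solution with $\hat w(L)=w^{\rm in}$ satisfies
$$\sup_{[L,L\log L]}|\hat w|\leq L|w^{\rm in}|,\qquad|\hat w(L\log L)|\leq2L^{-P}|w^{\rm in}|.$$
\end{pr}
\begin{proof}
Let $\phi_n''$ be given by Lemma \ref{lm-pol} for the component $F_n$, and let $K'$ be $K(L)$ minus the $N$ exceptional sets. Its measure is as stated, by \eqref{good}. We perform $N$ rounds of the form $ZW^\dagger MW$, with $W$ diagonal. Round $i$ treats the index $n$ for which $\sigma^{i-1}(n)=n_0$. We claim that after $i$ rounds, on $K'$ and up to an error $O(L^{2Pi+1-J})|w^{\rm in}|$, the component $\sigma^i(n)$ of the solution
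\begin{itemize}
\item has modulus at most $L^{-P}|F_n|$, if $n$ has been treated;
\item equals $|F_n|\exp\ii(\phi_n'+\phi_n'')$ otherwise, for some real $\phi'_n$ with $\|\phi_n'\|_{C^r}=O(L)$.
\end{itemize}
For $i=0$ this holds with $\phi_n'=t\xi_n$. To treat $n$, take $W$ from Proposition \ref{pr-phase}, with $\phi=\beta-\phi_n'-\phi_n''$. Apart from the error, the component $n_0$ reaches the mirror with the value $|F_n|(\e^{\ii\beta}+O(L^{-4P-1}))$. By Lemma \ref{lm-mir} it stays below $L^{1/2}|F_n|$, and it leaves with modulus at most $L^{-P}|F_n|$. On the other components, the phases created by $W$, which we do not control, are cancelled by $W^\dagger$. What remains is $\Psi_W$ and the phases of $M$ and $Z$, all of which are $O(L)$ in ${\rm C}^r$. The old error and the new ones are multiplied by at most $L^{2P}$. This proves the claim.

The total length is $O(L)$, there are $N$ mirrors, and the evolution is unitary outside them. The proposition follows.
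\end{proof}

\subsection{Proof of Theorem \ref{thm-b}}
\noindent 1. \emph{Exact solutions.} For the moment we regard $(k,\lambda)$ as independent variables in a small complex polydisc $\mathcal P$ centered at $(k_0,E)$. The $\xi_n$ are analytic there, and for some $\gamma>0$ we have ${\rm Re}\,\xi_n\geq4\gamma$ for closed $n$, and $|{\rm Im}\,\xi_n|\leq\gamma/2$ for open $n$. We take $\delta_0$ so small that $(k,\lambda(k))$, $k\in K_0$, lies in the concentric polydisc four times smaller. For smooth $V$, consider the equations
\begin{equation}\label{int}
q_n(x)=\begin{cases}\delta_{nn_0}\cos(\xi_nx)+\int_0^x\sin(\xi_n(x-x'))(\cV q)_n(x')\dd x',&n\in\cO,\\[1mm]-\frac12\int_\re\e^{-\xi_n|x-x'|}(\cV q)_n(x')\dd x',&n\notin\cO.\end{cases}
\end{equation}
If $\|V\|_\infty$ is small, the right side is a contraction for each of the norms $\sup\e^{-\gamma|x|}|q(x)|$ and $\sup\e^{-2\gamma|x|}|q(x)|$. With $p_n:=q_n'/\xi_n$ we obtain a solution $Y^V$ of \eqref{sys}, analytic in $\mathcal P$, with $|Y^V(x)|\leq C\e^{\gamma|x|}$. It is real for real parameters, and its open part $w^V(0)$ is the basis vector $e_{n_0}$. If $V$ is even in $x$, so is $q$. Using the second norm, we also see that
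\begin{equation}\label{far}
|Y^V(x)-Y^{\tilde V}(x)|\leq C\e^{2\gamma|x|-\gamma X}\qquad\mbox{if }V=\tilde V\mbox{ for }|x|\leq X.
\end{equation}

\noindent 2. \emph{The potential.} Let $L_1$ be large, $L_{\nu+1}:=L_\nu^{6/\epsilon'}$, $x_\nu:=L_\nu\log L_\nu$ and $x_0:=0$. The potential $V$ will be even in $x$, and supported for $x>0$ in the intervals $I_\nu:=[L_\nu,x_\nu]$. Suppose that it has been defined for $|x|\leq x_{\nu-1}$, and let $V_{\nu-1}$ be this part, extended by zero. We claim that there is a polynomial $F^\nu$ of degree at most $L_\nu^{\epsilon'}$ such that, with $\lambda=\lambda(k)$,
\begin{equation}\label{app}
w^{V_{\nu-1}}(x_{\nu-1})=F^\nu(k)+O(L_\nu^{-\infty}),\qquad k\in K_0.
\end{equation}
For $\nu=1$ take $F^1:=e_{n_0}$. For $\nu\geq2$, the left side is analytic in $\mathcal P$ and bounded by $C\e^{\gamma x_{\nu-1}}$. Replace it by its Taylor polynomial in $(k,\lambda)$ of degree $\lfloor L_{\nu-1}^2\rfloor$. Since $\lambda(k)$ is of class $G^2$, truncation of its Chebyshev series gives a polynomial of degree at most $L_{\nu-1}^4$ which approximates it within $C\exp(-cL_{\nu-1}^2)$. The composition has degree at most $L_{\nu-1}^6$, and the total error is $O(\e^{-L_{\nu-1}})$. This proves \eqref{app}.

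On $I_\nu$ we define $V$ by Proposition \ref{pr-stage}, with $L=L_\nu$, $F=F^\nu$ and $t=L_\nu-x_{\nu-1}$. Let $K_\nu$ be the corresponding set, and $K:=\bigcap_{\nu\geq1}K_\nu$. The potential is smooth and $|V|\leq8L_\nu^{-1/2+2\epsilon}$ on $I_\nu$. Moreover $|K_0\setminus K|=O(\sum1/\log L_\nu)=O(1/\log L_1)$. For $L_1$ large we therefore have $|V|\leq\varsigma\jx^{-\rho}$ and $|K_0\setminus K|<\varsigma$, and step 1 applies to $V$ and to every $V_\nu$.

\smallskip\noindent 3. \emph{Decay.} Let $k\in K$ and $Y:=Y^V$. Put $\varepsilon_\nu:=|w(L_\nu)|$ and $m_\nu:=\sup_{I_\nu}|Y|$. By \eqref{far} and \eqref{app}, $w(L_\nu)=w^{\rm in}+O(L_\nu^{-\infty})$. In the second line of \eqref{int} and in its derivative, for $x\in I_\nu$, the intervals $\pm I_\nu$ contribute $o(1)m_\nu$. The other intervals contribute $O(L_\nu^{-\infty})$, because $|Y|\leq C\e^{\gamma|x|}$ and ${\rm Re}\,\xi_n\geq4\gamma$. Together with Lemma \ref{lm-av}, this gives
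$$m_\nu\leq2\sup_{I_\nu}|\hat w|+O(L_\nu^{-\infty}).$$
By \eqref{red} and Duhamel's formula, $\hat w$ differs on $I_\nu$ from the solution in Proposition \ref{pr-stage} by $O(L_\nu^{2PN+2-J})m_\nu+O(L_\nu^{-\infty})$, and $2PN+2-J=-P-3$. Since $|w|$ is constant between $I_\nu$ and $I_{\nu+1}$, we obtain
$$m_\nu\leq3L_\nu\varepsilon_\nu+O(L_\nu^{-\infty}),\qquad\varepsilon_{\nu+1}\leq3L_\nu^{-P}\varepsilon_\nu+O(L_\nu^{-\infty}).$$
As $\varepsilon_1=1$, induction and \eqref{param} yield $\varepsilon_{\nu+1}\leq4L_\nu^{-P}\leq4L_{\nu+1}^{-\mu-2}$, and then $m_\nu=O(x_\nu^{-\mu})$ for $\nu\geq2$. So $\jx^\mu|w|$ is bounded on $\re$, and $\jx^\mu|Y|$ is bounded on the support of $v$, uniformly in $k\in K$. By \eqref{int}, $\jx^\mu|Y|$ is bounded on $\re$.

The function $u_k:=\sum_n\xi_n^{-1/2}q_n(x)\e^{\ii\langle n,y\rangle}$ is thus nonzero, has the stated decay, and solves $H(k)u_k=\lambda(k)u_k$ in the sense of distributions. It belongs to $\cH$ since $\mu\geq1$, and hence to ${\rm H}^2$. It is measurable in $k$, because $Y(x)$ is continuous in $k$. \qed

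\subsection{Proof of Corollary \ref{cor}}
We may assume that $\rho>0$ and that $K_0$ embeds in $\cB$. For (i), apply Theorem \ref{thm-b} with $\lambda\equiv E$ and $\varsigma<|K_0|$.

For (ii), let $\mathcal Z\subset[-1,1]$ be a compact nowhere dense set which contains $0$ and $\pm1$, and has positive measure in every neighborhood of $0$. To each gap $(t_-,t_+)$ of $\mathcal Z$ we attach the function $\exp(-(t-t_-)^{-2}(t_+-t)^{-2})$, extended by zero. It is of Gevrey order $3/2$, so its $l$-th derivative is $O(l!^2)$. A sum of these functions with sufficiently small positive coefficients is of class $G^2$. Let $\varphi$ be its primitive vanishing at $0$. Then $\varphi$ is strictly increasing on $[-1,1]$, and $\varphi'=0$ on $\mathcal Z$, so that $|\varphi(\mathcal Z)|=0$.

Apply Theorem \ref{thm-b} to $\lambda(k):=E+\varphi(t(k))$, where $t(k)$ is the first coordinate of $k-k_0$. For $\varsigma$ small, $\tilde K:=\{k\in K,\ t(k)\in\mathcal Z\}$ has positive measure. The spectral measure of the vector $(1_{\tilde K}(k)u_k)_k$ is the image of $1_{\tilde K}\|u_k\|^2\dd k$ under $\lambda$. It is nonzero, has no atom, and is carried by the null set $E+\varphi(\mathcal Z)$. \qed

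\appendix
\section{Appendix A: Proof of Lemma \ref{lm-av}}
Let $\mathsf a:=a$ and $\omega_*:=\omega_{nm}(k_0)$ for a swap, and $\mathsf a:=a_*$ and $\omega_*:=2\xi_{n_0}(k_0)$ for the mirror. In both cases $\ell^{-1}\leq\mathsf a\leq L^{-2/5}$ and $|\theta'-\omega_*|\leq2C_1\delta_0$. Write \eqref{sys} as $Y'=(A_0+A_1)Y$, where $A_0$ is the free part. In the coordinates $q_n\mp\ii p_n$ for open $n$ and $q_n\pm p_n$ for closed $n$, the matrix $A_0$ is diagonal, with entries $\nu_\alpha=\pm\ii\xi_n$ and $\nu_\alpha=\pm\xi_n$ respectively.

Let $\mathfrak h_i$ be the class of trigonometric polynomials in $\theta$ whose values are real Hamiltonian matrices with finitely many nonzero entries in each row and column, and whose coefficients are in $\cT(\mathsf a^i)$ for the operator norm. Thus $A_1\in\mathfrak h_1$. We say that the entry $(\alpha,\beta)$ of the coefficient of $\e^{\ii l\theta}$ is \emph{resonant} if both indices are closed, or if $\nu_\alpha(k_0)-\nu_\beta(k_0)=\ii l\omega_*$. An entry with exactly one closed index is never resonant. By Lemma \ref{lm-gen}(a), the resonant entries with two open indices are the diagonal ones with $l=0$, the ones listed in (a) or (b) of Lemma \ref{lm-av}, and their complex conjugates.

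Assume that the matrix of the system has been brought to the form $A_0+A_{\rm res}+R+O(L^{-J})$, where $A_{\rm res}\in\mathfrak h_1$ is resonant and $R\in\mathfrak h_i$. Initially $i=1$, $A_{\rm res}=0$ and $R=A_1$. Define $X$ by
$$X_{\alpha\beta,l}:=\frac{R_{\alpha\beta,l}}{\ii l\theta'-\nu_\alpha+\nu_\beta}$$
for the non-resonant entries, of which only finitely many are nonzero, and by zero for the others. If the denominators are bounded away from zero, $X$ is the unique non-resonant solution of $\theta'\partial_\theta X-[A_0,X]=R_{\rm nonres}$. This equation and the splitting of $R$ respect reality and the Hamiltonian structure, so $X\in\mathfrak h_i$. The substitution $Y=\e^X\tilde Y$ changes finitely many components, and the new matrix is
$$\e^{-X}(A_0+A_{\rm res}+R)\e^X-\e^{-X}(\e^X)'+O(L^{-J}).$$
We expand it in iterated commutators, and put the terms of order $\mathsf a^{3J}$ into the remainder. Since $X'=\theta'\partial_\theta X+\ell^{-1}\partial_sX$, the result is $A_0+(A_{\rm res}+R_{\rm res})+\tilde R+O(L^{-J})$ with $\tilde R\in\mathfrak h_{i+1}$.

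After $3J$ steps only resonant terms and the remainder are left. The triples $(\alpha,\beta,l)$ met on the way belong to a finite set which is independent of $L$ and $\delta_0$. Their denominators do not vanish for $k=k_0$ and $\theta'=\omega_*$, so they are indeed bounded away from zero when $\delta_0$ is small.

Let $\hat w$ be the open part of the last unknown. Every $X$ is $\lessapprox a$ and vanishes near $s=\pm1$, which gives the statements about $\hat w-w$. The Hamiltonian structure forces the $c_o$ to be real and the two coefficients in (a) to be conjugate. Finally, modulo $\cT(\mathsf a^2)$, the resonant terms are those of the original equation $w_o'=\ii\xi_ow_o-\ii(\cV q)_o$, in which $q_o=(w_o+\bar w_o)/2$ for open $o$. They are the ones stated. \qed

\section{Appendix B: Proofs of Lemmas \ref{lm-swap} and \ref{lm-mir}}

\subsection{Diagonalization to high order}
We use the iteration which is customary in adiabatic theory (see e.g. \cite{Ne}), keeping track of the parameters. Let $t$ range over a subinterval of $[-3,3]$, which may depend on the parameters, and let $\varrho(t)>0$ be a bounded weight. We write $F\in S(m)$ if, for each $l\geq0$, the function $\partial_t^lF$ and all its derivatives in the parameters are $\lessapprox m(t)\varrho(t)^{-l}$. Let $\sigma_3:={\rm diag}(1,-1)$, and let $\mathfrak g$ be $\mathfrak{su}(2)$ or $\mathfrak{su}(1,1)$.

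\begin{lemma}\label{lm-diag}
Let $\gamma>0$ and consider the system $h\partial_tz=(\ii\Omega\sigma_3+R)z$. Assume that $\Omega$ is real, that $R$ is $\mathfrak g$-valued, and that
$$1/\Omega\in S(1/\varrho),\qquad R\in S(\varrho L^{-\gamma}),\qquad L^{-2}\leq h\leq\varrho^2L^{-\gamma}.$$
Then its propagator is
$$\cG(t)\exp\Big(\frac\ii h\sigma_3\int_{t'}^t(\Omega+\Omega_1)\Big)\cG(t')^{-1}+O(L^{-J}).$$
Here $\Omega_1\in S(\varrho L^{-\gamma})$ is real, and $\cG\in1+S(L^{-\gamma})$ takes values in the group of $\mathfrak g$ and equals $1$ on any open set where $R=0$.
\end{lemma}
\begin{proof}
Suppose that the off-diagonal part $R_{\rm off}$ of $R$ is in $S(\varrho L^{-i\gamma})$, $i\geq1$. The equation $[\ii\Omega\sigma_3,X]=-R_{\rm off}$ has an off-diagonal $\mathfrak g$-valued solution $X\in S(L^{-i\gamma})$. The substitution $z=\e^X\tilde z$ replaces $R$ by
$$\e^{-X}R\e^X-\int_0^1\e^{-uX}(R_{\rm off}+h\partial_tX)\e^{uX}\dd u,$$
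which equals $R-R_{\rm off}$ modulo $S(\varrho L^{-(i+1)\gamma})$. After finitely many steps the off-diagonal part is $O(L^{-J-2})$. The diagonal part generates a unitary evolution, and Duhamel's formula concludes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{lm-swap}}
The matrix $\cA$ is anti-Hermitian, and (a) holds with $\psi_o:=\int c_o\dd x$. In the block $\{n,m\}$, put
$$(\hat w_n,\hat w_m)=\exp\Big(\frac\ii2\int_{x_c-\ell}^x(\xi_n+\xi_m+c_n+c_m)\Big)\big(\e^{\ii\theta/2}z_1,\e^{-\ii\theta/2}z_2\big).$$
With $h:=1/(\ell\delta)$, the system becomes
$$h\partial_sz=\ii\begin{pmatrix}\Delta&b/\delta\\ \bar b/\delta&-\Delta\end{pmatrix}z,\qquad\Delta:=\frac{\zeta(k)-\zeta_f(s)}2+\frac{c_n-c_m}{2\delta}.$$
The parameters are $(k/\delta,f)$. Since $\delta_0L^{-\epsilon}\leq\delta\leq1$, the number $\varepsilon:=a/\delta$ satisfies
$$\varepsilon\leq L^{-1/4},\qquad h/\varepsilon^2=\delta/(a^2\ell)\leq L^{-2\epsilon}.$$
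If $|\zeta|\geq1+2\vartheta$, then $|\Delta|\geq\vartheta/2$. Lemma \ref{lm-diag}, with $\varrho=1$, $\Omega=\Delta$ and $\gamma=\epsilon$, shows that the block is diagonal up to $O(L^{-J})$.

Let now $|\zeta|\leq1-2\vartheta$. We have $\partial_s\Delta\leq-1/4$, and $\Delta$ has a unique zero $s_0$. It satisfies $|s_0|\leq1-3\vartheta/2$, and its derivatives in the parameters are bounded. Put $t:=s-s_0$, $\varrho:=(t^2+\varepsilon^2)^{1/2}$ and $b_0:=\varepsilon\chi(\xi_n\xi_m)^{-1/2}\geq0$. As $\Delta$ vanishes at $t=0$ for all values of the parameters, $\Delta$ and $b_0$ belong to $S(\varrho)$. Moreover $\Omega:=(\Delta^2+b_0^2)^{1/2}\geq c\varrho$, because $\chi=1$ for $|t|\leq\vartheta/2$. Hence $1/\Omega\in S(1/\varrho)$, and the angle $\varphi:=\frac12\arg(\Delta+\ii b_0)\in[0,\pi/2]$ is in $S(1)$. It equals $0$ near $s=-1$ and $\pi/2$ near $s=1$.

In the basis $(\cos\varphi,\sin\varphi)$, $(-\sin\varphi,\cos\varphi)$, the system has the form considered in Lemma \ref{lm-diag}. The term $R$ comes from $b/\delta-b_0\in S(a\varrho)$ and from $h\partial_t\varphi\in S(h/\varrho)$, so the assumptions hold with $\gamma=\epsilon$, and $R=0$ near both ends. The block is therefore antidiagonal up to $O(L^{-J})$, which proves (b). Furthermore, the first basis vector is sent to the second one with the phase $h^{-1}\int(\Omega+\Omega_1)\dd t$.

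On each side of $t=0$, the function $\Omega-|\Delta|=b_0^2/(\Omega+|\Delta|)$ is in $S(\varepsilon)$. Also $\Omega_1\in S(\varrho L^{-\epsilon})$, and $c_n-c_m\in\cT(a^2)$. Thus, up to a term whose derivatives of all orders are $\lessapprox L^{-\epsilon}$, the integral $\int(\Omega+\Omega_1)\dd t$ equals
$$\frac12\int_{-1}^1|\zeta-\zeta_f(s)|\dd s=\frac12\int_{-1}^1|\zeta-\zeta'|\,(1+f''(\zeta'))\dd\zeta'=\frac{1+\zeta^2}2+f(\zeta).$$
The same change of variable gives $\int_{-1}^1\zeta_f=0$, so $\theta=2\ell\omega_c$ at the right end. Returning to $\hat w_m$, and including $(\psi_n+\psi_m)/(2\ell\delta)$ in $\alpha_1$, we obtain (c). \qed

\subsection{Proof of Lemma \ref{lm-mir}}
The statement about $o\neq n_0$ is immediate from Lemma \ref{lm-av}. Put $\xi:=\xi_{n_0}$, $\hat w_{n_0}=\e^{\ii\theta/2}z$ and $h:=1/(\ell_0\delta)$. Then
$$h\partial_sz=\ii\Delta z+\ii(b/\delta)\bar z,\qquad\Delta:=\frac{\xi(k)-\xi(k_0)+c_{n_0}}\delta-\frac s2.$$
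This is an $\mathfrak{su}(1,1)$ system for $(z,\bar z)$, with parameter $k$. Let $s_0(k)\in[-1/3,1/3]$ be the zero of $\Delta$, let $t:=s-s_0$, and let $U(t,t')$ be the propagator, an area preserving real-linear map of $\C$. We set $\gamma:=1/(10r)$ and $t_*:=L^\gamma h^{1/2}$.

\smallskip\noindent 1. \emph{The regions $|t|\geq t_*$.} Since $a_*/\delta\lessapprox h^{1/2}$, Lemma \ref{lm-diag} applies there with $\varrho=|t|$ and $\Omega=\Delta$. The propagators in these regions are bounded, and on the component $n_0$,
\begin{equation}\label{fact}
M=\e^{\ii\Theta_+}\big(1+O(L^{-J})\big)\,T\,\big(1+O(L^{-J})\big)\e^{\ii\Theta_-},\qquad T:=\cG(t_*)^{-1}U(t_*,-t_*)\cG(-t_*),
\end{equation}
where $\Theta_\pm$ are real and $\|\Theta_-\|_{C^r}\lessapprox\ell_0$.

\smallskip\noindent 2. \emph{The region $|t|\leq t_*$.} Put $b_0:=a_*/(\delta\xi)$, $u:=t/(2b_0)$ and $g:=2b_0^2/h$. By the choice of $a_*$, we have $\pi g/2=\frac32P\log L\cdot\xi(k_0)^2/\xi(k)^2$. Hence, for $\delta_0$ small,
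\begin{equation}\label{gain}
L^{9P/8}\leq\e^{\pi g/2}\leq L^{15P/8}.
\end{equation}
In this region the equation reads $\partial_uz=\ii g(\bar z-uz)+\mathcal E(u)z$, with $\|\mathcal E\|\lessapprox aL^\gamma$ and $|u|\leq L^\gamma$. In particular $\sup\|\mathcal E\|+\int\|\mathcal E\|\dd u=o(1)$. Let $\Gamma(t):=g\int_0^{u}(1-u'^2)_+^{1/2}\dd u'$. We claim that, for $|t|,|t'|\leq t_*$,
\begin{equation}\label{growth}
\|U(t,t')\|\leq L^{o(1)}\e^{|\Gamma(t)-\Gamma(t')|},\qquad\|T\|=L^{o(1)}\e^{\pi g/2}.
\end{equation}
The square of the map $z\mapsto\ii(\bar z-uz)$ is $1-u^2$. Fix a small $\eta>0$. For $|u|\geq1+\eta$ this map is conjugate to an infinitesimal rotation, and for $|u|\leq1-\eta$ to $(1-u^2)^{1/2}\sigma_3$. The real conjugating matrices, their inverses, their derivatives and their total variations are bounded by a constant $C_\eta$. Across the two remaining intervals, norms grow in total by at most $2\e^{4\eta g}$. This gives the upper bound with the factor $C_\eta\e^{4\eta g}$. In the diagonal coordinates $(z_1,z_2)$, for $|u|\leq1-\eta$ and $L$ large,
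$$\partial_u(z_1^2-z_2^2)\geq\big(2g(1-u^2)^{1/2}-C_\eta\big)(z_1^2+z_2^2)\geq\big(2g(1-u^2)^{1/2}-C_\eta\big)(z_1^2-z_2^2).$$
With the upper bound on the rest of the region, this yields $\|T\|\geq C_\eta^{-1}\e^{\pi g/2-6\eta g}$. Since $g=O(\log L)$ and $\eta$ is arbitrary, \eqref{growth} follows. With \eqref{gain}, it gives the bound $L^{2P}$ on the propagators.

\smallskip\noindent 3. \emph{The contracted direction.} For fixed $|t|\leq t_*$, all the $k$-derivatives of $\Delta$ and $b/\delta$ are $\lessapprox t_*$. Differentiate $U(t_*,-t_*)$ by Duhamel's formula. Each differentiated coefficient contributes a factor $\lessapprox t_*^2/h=L^{2\gamma}$, and the exponents in \eqref{growth} add up over consecutive intervals. Thus $\|\partial_k^\alpha T\|\leq L^{2\gamma|\alpha|+o(1)}\|T\|$.

Write $Tz=T_1z+T_2\bar z$, so that $|T_1|^2-|T_2|^2=1$ and $\|T\|=|T_1|+|T_2|$. Both $|T_1|$ and $|T_2|$ exceed $\|T\|/3$. Their arguments are therefore smooth on the cube $K_0$, with ${\rm C}^r$ norm at most $L^{2\gamma r+o(1)}$. Define
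$$\beta_T:=\tfrac12(\pi+\arg T_2-\arg T_1),\qquad\beta:=\beta_T-\Theta_-.$$
Then $\|\beta\|_{C^r}\leq L$, and $|T\e^{\ii\beta_T}|=|T_1|-|T_2|=1/\|T\|$. Let $|z-\e^{\ii\beta}|\leq L^{-4P}$ at the left end. By \eqref{fact}--\eqref{growth}, for $t\geq t_*$ we have
$$|z|\leq C\big(\|T\|^{-1}+L^{-4P}\|T\|\big)\leq2C\|T\|^{-1}\leq L^{-P}.$$
Propagating backwards from $t_*$ by \eqref{growth}, we get $|z|\leq L^{o(1)}$ for $|t|\leq t_*$. For $t\leq-t_*$, $z$ is bounded by step 1. This completes the proof. \qed

\end{document}
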